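\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxruled,linesnumbered,lined]{algorithm2e}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}{Remark}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DFS}{\textsc{Dfs}}
\newcommand{\RES}{\textsc{Restore}}
\newcommand{\UNF}{\textsc{Unfold}}
\newcommand{\IN}{\textsc{Insert}}
\newcommand{\DL}{\textsc{Delete}}
\newcommand{\PU}{\textsc{Push}}
\newcommand{\PO}{\textsc{Pop}}
\newcommand{\eps}{\varepsilon}

\title{Linear Time Depth First Search with Almost One Bit per Vertex}
\author{Claude}
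\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that performs the lexicographic depth first search (DFS) of a directed or undirected graph in $O(m+n)$ time using $(1+\eps)n$ bits of working space, for any fixed $\eps>0$. The graph is given by read-only adjacency arrays. The algorithm can also be run with $n+o(n)$ bits, at the cost of an arbitrarily slowly growing factor in the time.

Even with $O(n)$ bits, the best running time known before was $O(m+n\log^* n)$ (Choudhari, Gupta and Sharma, 2018). Our result removes the $\log^* n$ factor. It also shows that a linear time DFS needs hardly more space than the bits that mark the discovered vertices.
\end{abstract}

\section{Introduction}

A graph algorithm that runs in linear time usually keeps a few machine words for every vertex. When the graph is large and memory is scarce, these words can matter more than the running time. It is therefore natural to ask how much of this space can be given up without making the algorithm slower.

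Depth first search is a basic test case. Its textbook implementation uses one bit per vertex to record whether the vertex has been discovered, and a stack to record the path from the root to the current vertex. The stack can occupy $\Theta(n\log n)$ bits. We show that it can be replaced by $\eps n$ bits while the running time stays linear. Since the graph itself takes far more space than this, we begin by saying which memory is counted.

\subsection{Model of Computation: Register Input Model}

We work in the register input model of Frederickson \cite{Fre87}. The input is read-only, the output is write-only, and the space of an algorithm is the number of bits of read-write memory that it uses. A word has $\Theta(\log n)$ bits, and the usual arithmetic, shift and bitwise operations on words take constant time. All logarithms are to base $2$.

The input graph has vertices $1,\dots,n$ and no parallel edges. As in \cite{EHK15,CGS18}, the (out-)neighbors of a vertex $v$ are stored in an array $\NN(v)[1\dots\deg(v)]$, and both $\deg(v)$ and any cell of this array can be read in constant time. We write $m=\sum_v\deg(v)$, so an undirected edge is counted twice. We need neither in-neighbors nor cross pointers between the arrays.

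\subsection{DFS Problem}

The \emph{lexicographic} DFS tries the roots in the order $1,\dots,n$ and scans every adjacency array from left to right. To \emph{perform} it means to report its events in the order in which they occur: a vertex is discovered, an edge is examined and found to be a tree edge or a non-tree edge, or a vertex is finished. In particular, this outputs the DFS forest, its preorder and its postorder.

Asano et al.\ \cite{AIK14} showed that DFS can be performed in $O(m\log n)$ time with $O(n)$ bits, and in polynomial time with $n+o(n)$ bits. Elmasry, Hagerup and Kammer \cite{EHK15} obtained $O((m+n)\log n)$ time with $(\log 3+\eps)n$ bits, $O((m+n)\log\log n)$ time with $O(n)$ bits, and linear time with $O(n\log\log n)$ bits. Banerjee et al.\ \cite{BCRS18} obtained linear time with $O(m+n)$ bits. Hagerup \cite{Hag20} achieved linear time with $O(n\log\log(4+m/n))$ bits, or with $O(n\log^{(j)}n)$ bits for any fixed number $j$ of iterations of the logarithm. He also gave an $O(n)$-bit algorithm whose running time is within a factor $O(\log^* n)$ of linear. Choudhari, Gupta and Sharma \cite{CGS18} gave a randomized $O(n)$-bit algorithm that takes $O(m+n\log^* n)$ time with high probability. To our knowledge no better time bound, deterministic or randomized, is known for $O(n)$ bits. This leaves the following question.

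\begin{center}
\emph{Can DFS be performed in linear time with $O(n)$ bits, and if so, with how many bits per vertex?}
\end{center}

Smaller space bounds are known for restricted graph classes \cite{IO20,EKM25} and when the input may be modified \cite{KS18}. Hagerup and Kammer \cite[Theorem 8.4]{HK16} compute a spanning forest in linear time with $(1+\eps)n$ bits, but it need not be a DFS forest. We reach the same bounds for the lexicographic DFS of an arbitrary graph.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a directed or undirected graph and an integer $k$ with $1\le k\le\log n$, performs the lexicographic DFS of the graph in $O(k\,3^k(m+n))$ time using
\[
n+O\Big(\frac{n\log(2k)}{k}\Big)
\]
bits. The constants hidden in the $O$-notation are absolute.
\end{theorem}

The case $k=1$ already gives linear time with $O(n)$ bits. Larger values of $k$ give the following.

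\begin{corollary}\label{cor:main}
The lexicographic DFS can be performed deterministically
\begin{enumerate}
\item in $O(m+n)$ time with at most $(1+\eps)n$ bits, for every fixed $\eps>0$ and all sufficiently large $n$;
\item in $O((m+n)f(n))$ time with $n+o(n)$ bits, for every integer function $f$ that tends to infinity and is computable in $O(n)$ time with $o(n)$ bits.
\end{enumerate}
\end{corollary}

For the first part, take $k$ to be a large enough constant. For the second, take $k=\max\{1,\lfloor\min\{\log n,\log_6 f(n)\}\rfloor\}$ and use $k3^k\le 6^k$. For $\eps\le 1/2$, the constant in the time bound of the first part is $2^{O(\eps^{-1}\log\eps^{-1})}$. We do not know whether it can be made polynomial in $1/\eps$.

\section{Overview}\label{sec:overview}

It is convenient to have a single root. We add a vertex $r$ whose adjacency array is $1,\dots,n$; this array need not be stored. The lexicographic DFS of the input graph is the search from $r$, with the events that involve $r$ left out. From now on, $n$ and $m$ refer to the enlarged graph. This does not affect the bounds in Theorem~\ref{thm:main}.

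We first fix the search that we want to simulate. Following \cite{CGS18}, we call it the \emph{imaginary DFS}. It keeps a current vertex $u$, an index $p$ and a stack $\SSS$. Initially only $r$ is discovered, $(u,p)=(r,1)$, and $\SSS$ is empty. Every \emph{step} is of one of three kinds.
\begin{itemize}
\item \emph{Skip.} If $p\le\deg(u)$ and $x=\NN(u)[p]$ is already discovered, increase $p$ by one.
\item \emph{Advance.} If $p\le\deg(u)$ and $x=\NN(u)[p]$ is undiscovered, discover $x$, push the \emph{entry} $(u,p)$ on $\SSS$, and set $(u,p)\leftarrow(x,1)$.
\item \emph{Retreat.} If $p>\deg(u)$ and $\SSS$ is not empty, pop an entry $(v,q)$ and set $(u,p)\leftarrow(v,q+1)$.
\end{itemize}
A skip or an advance \emph{examines} the vertex $x$. There is one such step for each array cell, and there are $n-1$ retreats. So the search ends after exactly $t^*=m+n-1$ steps. In the usual terminology, undiscovered vertices are white, the vertices on the path described by $\SSS$ are gray, and the remaining vertices are black.

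\subsection{Previous Approach}

The algorithms in \cite{AIK14,EHK15} cut $\SSS$ into segments, keep only the top ones, and restore a forgotten segment when the search returns to it. A restoration walks along the gray path, recoloring as it goes, and finds the successor of a vertex as its first suitable gray neighbor. To shorten this search, Elmasry et al.\ \cite{EHK15} store for each gray vertex its segment number and an approximation of its index $p$. This takes $O(\log\log n)$ bits per vertex.

Hagerup \cite{Hag20} and Choudhari et al.\ \cite{CGS18} store precise information only near the top of the stack, and coarser information further down. In \cite{CGS18} this gives $\log^* n$ levels of dynamic dictionaries, each of which helps to restore the previous one.

There are two obstacles to improving this scheme. First, each level costs $\Omega(n)$ time, which is the source of the term $n\log^* n$. Second, a restoration has to tell gray vertices from black ones, and an array of three colors takes $n\log 3$ bits.

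\subsection{Our Approach}

We deal with the two obstacles separately.

\paragraph{Storing a segment.}
Let $d$ be roughly the average degree. A linear time algorithm may spend $O(d)$ time on every push and pop, so it can afford $\log d$ levels. We let level $i$ hold about $s/2^i$ entries of a segment of length $s$, and we store each index up to an error of $d/2^i$. For $s=\Theta(n)$ this costs $O(i)$ bits per entry, which sums to $O(n)$ bits over all levels. Recovering an index at level $i$ takes $O(d/2^i)$ time, which sums to $O(d)$. After at most $\log d$ levels the indices are exact. Moreover, entries move between these levels in only $O(d)$ batches, so every batch may spend $O(n)$ time on rebuilding a static encoding. No dictionary is needed, and hence no randomness. For $s=\Theta(n/k)$ the same structure takes $O(s\log(2k))$ bits.

\paragraph{Restoring a segment.}
We keep two segments of length about $n/k$ and one bit per vertex. A forgotten segment could be recovered by running the search again up to the step $t$ at which that segment was completed. However, we have no room for a second array of bits, and the array that we have must not be lost.

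The key point is that the first $t$ steps look only at vertices that are discovered in those steps. If all these vertices have the bit $1$, we can repeat the first $t$ steps with the meanings of $0$ and $1$ exchanged. This changes exactly their bits to $0$. We then repeat the $t$ steps once more with the original meanings. Now the array is as it was before, and the forgotten segment is back in memory.

These two runs have to restore segments of their own, and they do so recursively. A restoration starts only when no segment is in memory, so a suspended run holds just $O(k)$ words. We show that fewer than $k$ steps of the search need a restoration, and that the recursion makes at most $3^{k-1}$ runs in total.

\begin{remark}
Forgetting and restoring segments, and recoloring a path in order to walk along it, are due to \cite{AIK14,EHK15}. Approximate indices are from \cite{EHK15}. Letting the precision decrease with the depth is from \cite{Hag20,CGS18}; compare also the compressed stacks of Barba et al.\ \cite{BKL15}. Bounding the total length of the indices by concavity is used in \cite{EHK15,Hag20}. Hagerup \cite{Hag20} also repeats the search of a finished tree with another color in the role of white, in order to recolor that tree. Undoing a computation in order to reuse its memory is familiar from reversible and catalytic computation \cite{Ben73,BCK14}. What we add is the hierarchy of static blocks tuned to the average degree, and the recursive restoration by two runs of opposite polarity on one bit array.
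\end{remark}

\section{Preliminaries}\label{sec:prelim}

Let $V_t$ be the set of discovered vertices and $\SSS_t$ the stack after $t$ steps of the imaginary DFS. Thus $\{r\}=V_0\subseteq V_1\subseteq\cdots$. The following is immediate from the definition of a step.

\begin{observation}\label{obs:local}
If step $t$ examines a vertex $x$, then $x\in V_t$.
\end{observation}

Our algorithm has one global array $X[1\dots n]$ of bits. A parameter $c\in\{0,1\}$ says which value currently means ``discovered''. We write ``$X=c$ on $U$'' if $X[v]=c$ for all $v\in U$. The \emph{head} of an entry $(v,p)$ is the vertex $\NN(v)[p]$. The next definition collects the properties of the stack that we use.

\begin{definition}\label{def:trail}
A \emph{trail} is a sequence of entries $(v_1,p_1),\dots,(v_\ell,p_\ell)$, together with the last head $v_{\ell+1}$, such that $v_{j+1}=\NN(v_j)[p_j]$ for all $j\le\ell$ and $v_1,\dots,v_{\ell+1}$ are distinct. It is a \emph{$c$-trail} if, for the current contents of $X$ and every $j\le \ell$,
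\begin{enumerate}
\item[(a)] $X[v_{j+1}]=c$, and
\item[(b)] for every $q<p_j$, the vertex $x=\NN(v_j)[q]$ satisfies $X[x]=c$ and $x\notin\{v_{j+1},\dots,v_{\ell+1}\}$.
\end{enumerate}
\end{definition}

A contiguous part of a $c$-trail is again a $c$-trail. Also, every trail satisfies $\sum_j p_j\le m$, because its vertices are distinct.

\begin{lemma}\label{lem:trail}
If $X=c$ on $V_t$, then every contiguous part of $\SSS_t$ is a $c$-trail.
\end{lemma}

\begin{proof}
It is enough to consider all of $\SSS_t$. It describes a path $v_1,\dots,v_{\ell+1}$ of the DFS tree whose vertices lie in $V_t$ and were discovered in this order. This gives (a). Just before $(v_j,p_j)$ was pushed, every $\NN(v_j)[q]$ with $q<p_j$ had been examined and was therefore discovered. None of $v_{j+1},\dots,v_{\ell+1}$ was discovered at that time. This gives (b).
\end{proof}

We store sequences of positive integers in the $\gamma$-code of Elias \cite{Eli75}. The code of $a$ consists of $\lfloor\log a\rfloor$ zeros followed by the binary representation of $a$. A code of $O(\log n)$ bits can be read or written in constant time, given a table of the position of the leading one in every string of $\lceil\frac12\log n\rceil$ bits. This table takes $O(\sqrt n\log n)$ bits and is built once, in $O(n)$ time.

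\begin{lemma}\label{lem:code}
The codes of at most $\ell$ positive integers with sum at most $M$ have total length at most $\ell\,(1+2\log(1+M/\ell))$.
\end{lemma}

\begin{proof}
Append ones until there are exactly $\ell$ integers. Their sum is at most $M+\ell$, and the code of $a$ has length at most $1+2\log a$. The claim follows from the concavity of the logarithm.
\end{proof}

We assume that $n$ exceeds a suitable absolute constant, since otherwise the textbook algorithm will do. We use the following parameters and data structures.

\begin{itemize}
\item \emph{Parameters.} Let $s$, $b$ and $d$ be the smallest powers of two with
\[
s\ge n/k,\qquad b\ge\log n,\qquad d\ge\max\{2,\,m/n\},
\]
and let $L=\log\min\{b,d\}\ge1$. Then
\begin{equation}\label{eq:par}
n\le ks<2n,\qquad m\le dn=O(m+n),\qquad s\ge b^2 .
\end{equation}

\item \emph{Segments.} Positions in $\SSS$ are numbered from the bottom, starting at $1$. \emph{Segment} $\sigma$ consists of the entries at positions $(\sigma-1)s+1,\dots,\sigma s$, as far as they exist. There are at most $k$ segments.

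\item \emph{Buffers.} There are two global \emph{buffers}, each a compressed stack of at most $s$ entries. We write $\BB(\sigma)$ for the buffer with number $\sigma\bmod 2$. It is the one used for segment $\sigma$.

\item \emph{Trailers.} Every run of the search has its own array $\TT[1\dots k]$. If segment $\sigma$ is full, then $\TT[\sigma]$ is the number of the step that pushed its top entry.
\end{itemize}

A buffer supports \emph{reset}, which empties it, and the operations $\PU$ and $\PO$, which receive $c$ as an argument. A $\PU$ is \emph{legal} if the contents of the buffer together with the new entry form a $c$-trail of at most $s$ entries. A $\PO$ is \emph{legal} if the contents form a non-empty $c$-trail. The following lemma is proved in Sections~\ref{sec:info} and~\ref{sec:insdel}.

\begin{lemma}\label{lem:buffer}
A buffer can be implemented deterministically with $O(s\log(2k)+\log^2 n)$ bits, not counting $X$ and the table above. A legal operation leaves $X$ as it found it. A reset followed by $q$ legal operations takes $O((q+1)kd)$ time, and emptiness can be tested in constant time.
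\end{lemma}

\section{Our Algorithm}\label{sec:algo}

The procedure $\DFS(t,c)$ in Algorithm~\ref{alg:dfs} simulates the first $t$ steps of the imaginary DFS, using the value $c$ for discovered vertices. The variables $u,p,h,\tau,\sigma,x$ and the array $\TT$ are local to the call. The variable $h$ is the height of the imaginary stack.

The whole algorithm computes $m$ and the parameters, sets all bits of $X$ to $0$, and calls $\DFS(t^*,1)$. Only this outermost call reports events. The recursive calls, which are made by the procedure $\RES$ of Section~\ref{sec:restore}, produce no output.

\begin{algorithm}[ht]
\caption{$\DFS(t,c)$}\label{alg:dfs}
reset both buffers\;
$X[r]\leftarrow c$;\quad $(u,p)\leftarrow(r,1)$;\quad $h\leftarrow0$\;
\For{$\tau\leftarrow1$ \KwTo $t$}{
  \uIf(\tcp*[f]{retreat}){$p>\deg(u)$}{
    $\sigma\leftarrow\lceil h/s\rceil$\;
    \lIf{$\BB(\sigma)$ is empty}{$\RES(\sigma,\TT[\sigma],c)$}
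    $(u,p)\leftarrow\BB(\sigma).\PO(c)$\;
    $p\leftarrow p+1$;\quad $h\leftarrow h-1$\;
  }
  \uElseIf(\tcp*[f]{skip}){$X[\NN(u)[p]]=c$}{
    $p\leftarrow p+1$\;
  }
  \Else(\tcp*[f]{advance}){
    $x\leftarrow\NN(u)[p]$;\quad $X[x]\leftarrow c$\;
    $h\leftarrow h+1$;\quad $\sigma\leftarrow\lceil h/s\rceil$\;
    \lIf{$h=(\sigma-1)s+1$}{reset $\BB(\sigma)$}
    $\BB(\sigma).\PU((u,p),c)$\;
    \lIf{$h=\sigma s$}{$\TT[\sigma]\leftarrow\tau$}
    $(u,p)\leftarrow(x,1)$\;
  }
}
\end{algorithm}

When an advance starts segment $\sigma$, the reset of $\BB(\sigma)$ forgets segment $\sigma-2$, if it was still in memory. We now state precisely what a call has to achieve.

\begin{definition}\label{def:correct}
A call $\DFS(t,c)$ with $0\le t\le t^*$ is \emph{admissible} if $X=1-c$ on $V_t$ when it starts. It is \emph{correct} if it terminates, all pushes and pops made during it are legal, all calls of $\DFS$ made during it are admissible, and the following hold after step $\tau$, for every $0\le\tau\le t$.
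\begin{enumerate}
\item[(I1)] The pair $(u,p)$ is that of the imaginary DFS after $\tau$ steps, and $h=|\SSS_\tau|$.
\item[(I2)] $X=c$ on $V_\tau$, and every other bit of $X$ has the value it had when the call started.
\item[(I3)] For every $\sigma\ge1$ with $\sigma s\le h$, the entry at position $\sigma s$ of $\SSS_\tau$ was pushed in step $\TT[\sigma]$.
\item[(I4)] If $h=0$, both buffers are empty. Otherwise let $\sigma=\lceil h/s\rceil$. Then $\BB(\sigma)$ holds exactly segment $\sigma$ of $\SSS_\tau$, except that it may be empty if $h=\sigma s$ and step $\tau$ is not an advance. The buffer $\BB(\sigma-1)$ is empty, or $\sigma\ge2$ and it holds exactly segment $\sigma-1$.
\end{enumerate}
\end{definition}

Admissibility says nothing about the bits outside $V_t$. This is what allows a recursive call to work on the array of its caller.

\section{Information in a Block}\label{sec:info}

A buffer is made of static \emph{blocks} on $L+2$ levels. Level $i$ has a \emph{block size} $s_i$ and a \emph{group size} $g_i$:
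\[
(s_i,g_i)=\Big(\frac{s}{2^i},\frac{d}{2^i}\Big)\quad(1\le i\le L),\qquad
(s_{L+1},g_{L+1})=(b,1),\qquad (s_{L+2},g_{L+2})=(1,1).
\]
We also put $s_0=s$. By \eqref{eq:par} we have $s_L\ge s/b\ge b$. So all these numbers are integral powers of two, $s_i$ divides $s_{i-1}$, and the $g_i$ are non-increasing.

\begin{definition}
The \emph{$i$-block} of a trail $(v_1,p_1),\dots,(v_\ell,p_\ell)$ with $\ell=s_i$ entries consists of
\begin{enumerate}
\item the first vertex $v_1$;
\item the codes of the \emph{group numbers} $a_j=\lceil p_j/g_i\rceil$, for $j=1,\dots,\ell$ in this order;
\item if $g_i>1$, the set of heads $H=\{v_2,\dots,v_{\ell+1}\}$, given by the codes of its smallest element and of the gaps between consecutive elements in sorted order.
\end{enumerate}
The lengths of the parts are recorded, in $O(\log n)$ bits, at both ends of the block.
\end{definition}

A block does not depend on $X$ or $c$. It does not record the order in which the trail visits $H$; that order will be recovered with the help of $X$.

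\begin{lemma}\label{lem:blocksize}
For $1\le i\le L$, an $i$-block takes $O(s_i(i+\log(2k))+\log n)$ bits.
\end{lemma}

\begin{proof}
The $s_i$ numbers that describe $H$ sum to at most $n$, and $n/s_i\le k2^i$. The $s_i$ group numbers sum to at most $s_i+m/g_i$, and
\[
\frac{m}{g_is_i}\le\frac{dn\,4^i}{ds}\le k4^i .
\]
Apply Lemma~\ref{lem:code} to both sequences.
\end{proof}

The group size is the same for all vertices. A vertex of high degree may get a long code, but Lemma~\ref{lem:code} accounts for it, so there is no need to distinguish light and heavy vertices.

\subsection{Reading a Block}

If $g_i=1$, then $a_j=p_j$, and we list the entries of a block by following these indices from $v_1$. If $g_i>1$, we use Algorithm~\ref{alg:unfold}. In both cases we say that the block is \emph{unfolded}.

\begin{algorithm}[ht]
\caption{$\UNF(B,c)$, for an $i$-block $B$ with $g_i>1$}\label{alg:unfold}
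\lForEach{$x\in H$}{$X[x]\leftarrow1-c$}
$v\leftarrow v_1$\;
\For{$j\leftarrow1$ \KwTo $s_i$}{
  $p\leftarrow(a_j-1)g_i+1$\;
  \lWhile{$X[\NN(v)[p]]=c$}{$p\leftarrow p+1$}
  list the entry $(v,p)$\;
  $v\leftarrow\NN(v)[p]$;\quad $X[v]\leftarrow c$\;
}
\end{algorithm}

\begin{lemma}\label{lem:unfold}
Unfolding the $i$-block of a $c$-trail lists its entries in order, takes $O(s_ig_i)$ time and $O(\log n)$ additional bits, and leaves $X$ as it found it.
\end{lemma}

\begin{proof}
This is clear if $g_i=1$, so let $g_i>1$ and $\ell=s_i$. We claim that at the start of iteration $j$ we have $v=v_j$, and $X$ differs from its original contents exactly on $\{v_{j+1},\dots,v_{\ell+1}\}$. For $j=1$ this follows from Definition~\ref{def:trail}(a).

In iteration $j$, the scan starts at an index $p$ with $p\le p_j<p+g_i$. By Definition~\ref{def:trail}(b), every vertex $\NN(v_j)[q]$ with $q<p_j$ had the bit $c$ originally and is not among the changed vertices. The vertex $\NN(v_j)[p_j]=v_{j+1}$ now has the bit $1-c$. So the scan stops exactly at $p_j$, after at most $g_i$ probes. The iteration then moves to $v_{j+1}$ and restores its bit, which proves the claim for $j+1$. After the last iteration no changed bit remains.
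\end{proof}

\subsection{Building a Block}

Blocks of one level are built from blocks of another. For this we use a scratch array $Y$ of $\lceil n/k\rceil=O(s)$ bits.

\begin{lemma}\label{lem:convert}
Suppose that a $c$-trail of $\ell$ entries is given as a sequence of $i$-blocks, and that $s_{i'}$ divides $\ell$. The trail can be written as a sequence of $i'$-blocks, leaving $X$ unchanged and using only $Y$ and $O(\log n)$ further bits besides the input and output. This takes $O(\ell g_i)$ time in total if $g_{i'}=1$, and $O(k\ell g_i+n)$ time per output block if $g_{i'}>1$.
\end{lemma}

\begin{proof}
A \emph{pass} unfolds the input blocks one after the other. By Lemma~\ref{lem:unfold}, it lists the whole trail in $O(\ell g_i)$ time. If $g_{i'}=1$, one pass suffices to write all output blocks.

Otherwise we write the output blocks one at a time. One pass gives the first vertex and the group numbers of the block. To obtain its heads in sorted order, split $\{1,\dots,n\}$ into at most $k$ intervals of length at most $\lceil n/k\rceil$, and process them from left to right. For each interval, clear $Y$, make a pass that marks in $Y$ the heads of the block lying in the interval, and scan $Y$ to append the codes of the gaps. Altogether we make at most $k+1$ passes and spend $O(n)$ time on clearing and scanning.
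\end{proof}

\section{Insert and Delete Procedures}\label{sec:insdel}

Level $i$ of a buffer is a stack of $i$-blocks that together hold at most $2s_{i-1}$ entries. The contents of the buffer, from bottom to top, are the entries of level $1$, followed by those of level $2$, and so on up to level $L+2$. An $(L+2)$-block is just one entry. Hence $\PU$ is $\IN(L+2,\cdot)$ and $\PO$ is $\DL(L+2)$, where $\IN$ and $\DL$ are given in Algorithms~\ref{alg:insert} and~\ref{alg:delete}. All conversions use Lemma~\ref{lem:convert} with the value $c$ of the current operation.

\begin{algorithm}[ht]
\caption{$\IN(i,B)$}\label{alg:insert}
\If{level $i$ holds $2s_{i-1}$ entries}{
  convert the lower $s_{i-1}$ entries of level $i$ into one $(i-1)$-block $B'$\;
  remove these entries from level $i$\;
  $\IN(i-1,B')$\;
}
put $B$ on top of level $i$\;
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\DL(i)$}\label{alg:delete}
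\If{level $i$ is empty}{
  $B'\leftarrow\DL(i-1)$\;
  convert $B'$ into $i$-blocks and put them on level $i$, in order\;
}
remove the top block of level $i$ and return it\;
\end{algorithm}

We call an execution of either conditional part a \emph{transfer} between levels $i-1$ and $i$. Transfers preserve the order of the entries. In a legal operation they convert only contiguous parts of a $c$-trail, so Lemma~\ref{lem:convert} applies and $X$ is preserved. No transfer occurs for $i=1$. Indeed, the buffer never holds $2s_0$ entries, and $\DL(1)$ could find level $1$ empty only if the whole buffer were empty. So the two procedures implement a stack.

Each level is stored as a bit string in its own fixed region of memory, whose size is the worst-case bound derived below. When the lower half of its entries is removed, the rest is shifted down. Each level also has a counter, an end pointer, and a work area that holds one of its blocks while that block is being passed to $\IN$ or returned by $\DL$. One more counter holds the total number of entries. A reset only clears the counters and pointers, and takes $O(L)=O(d)$ time.

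\begin{lemma}\label{lem:bufspace}
A buffer takes $O(s\log(2k)+\log^2n)$ bits.
\end{lemma}

\begin{proof}
We go through the levels.
\begin{enumerate}
\item \emph{Levels $1,\dots,L$.} Each has at most four blocks, plus one in its work area. By Lemma~\ref{lem:blocksize}, their total size is
\[
\sum_{i=1}^{L}O\Big(\frac{s}{2^i}\,(i+\log(2k))+\log n\Big)=O(s\log(2k)+L\log n).
\]

\item \emph{Level $L+1$.} It has at most $2s_L/b$ blocks, whose first vertices and length fields take $O(s_L)$ bits. It has at most $2s_L$ indices, whose sum is at most $m$. By Lemma~\ref{lem:code} they take $O(s_L\log(2+m/s_L))$ bits. If $2^L=d$, then $s_L=s/d$ and $m/s_L\le kd^2$, so this is $O(s\log(2k))$. If $2^L=b$, then $s_L=s/b$ and the logarithm is $O(b)$, so this is $O(s)$. The work area takes $O(b\log n)$ bits.

\item \emph{Level $L+2$.} It has at most $2b$ blocks of $O(\log n)$ bits each.
\end{enumerate}
The array $Y$ takes $O(s)$ bits. The counters, the pointers and the recursion of $\IN$ and $\DL$ take $O(L)$ words. Since $L\le b=O(\log n)$, the lemma follows.
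\end{proof}

\begin{lemma}\label{lem:buftime}
A reset followed by $q$ legal operations takes $O((q+1)kd)$ time.
\end{lemma}

\begin{proof}
Let $q_i$ be the number of calls of $\IN$ and $\DL$ on level $i$, so that $q_{L+2}=q$. Fix $i\ge2$ and put $\rho=s_{i-1}/s_i$. The first transfer between levels $i-1$ and $i$ happens when level $i$ has $2\rho$ blocks. Every later one happens when it has $0$ or $2\rho$ blocks. Each such transfer leaves exactly $\rho$ blocks on level $i$. Apart from these transfers, the number of blocks on level $i$ changes only in the last line of a call on level $i$, and then by one. So each transfer can be charged to $\rho$ executions of that line, and none is charged twice. The number of transfers is $q_{i-1}$. Hence $q_{i-1}\le q_i/\rho$, and therefore
\[
q_i\le q/s_i\qquad(1\le i\le L+2).
\]

An $i$-block occupies $O(s_i)$ words. So putting blocks on the levels and removing them costs $O(\sum_iq_is_i)=O(qL)$ in total.

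Now let $j\le L$ and consider a transfer between levels $j$ and $j+1$. It moves $s_j$ entries, and the group size of its input blocks is at most $g_j$. If the group size of its output blocks exceeds $1$, then there are at most two output blocks. By Lemma~\ref{lem:convert}, the transfer takes $O(ks_jg_j+n)$ time, including the shifting but excluding the recursive call. There are $q_j\le q/s_j$ such transfers, and $n/s_j\le k2^j$. Summing over $j$ and using $2^L\le d$, we get
\[
\sum_{j=1}^{L}\frac{q}{s_j}\cdot O(ks_jg_j+n)
=O\Big(qk\sum_{j=1}^{L}\Big(\frac{d}{2^j}+2^j\Big)\Big)=O(qkd).
\]
Finally, there are at most $q/b$ transfers between levels $L+1$ and $L+2$. Both levels have group size $1$, so each of these transfers takes $O(b)$ time.
\end{proof}

This completes the proof of Lemma~\ref{lem:buffer}.

\section{Restore Procedure}\label{sec:restore}

Suppose that a retreat needs the top entry of segment $\sigma$, but this segment has been forgotten. The trailer $t'=\TT[\sigma]$ is a step after which the stack was exactly as it is now. We run the search up to that step twice.

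\begin{algorithm}[ht]
\caption{$\RES(\sigma,t',c)$}\label{alg:restore}
$\DFS(t',1-c)$ \tcp*{flips the bits of $V_{t'}$}
$\DFS(t',c)$ \tcp*{flips them back and rebuilds segment $\sigma$}
reset $\BB(\sigma-1)$\;
\end{algorithm}

\begin{lemma}\label{lem:restore}
Suppose that $X=c$ on $V_{\tau-1}$, that $|\SSS_{\tau-1}|=\sigma s$ with $\sigma\ge1$, and that the top entry of $\SSS_{\tau-1}$ was pushed in step $t'$. Suppose also that every admissible call $\DFS(t',\cdot)$ is correct. Then both calls made by $\RES(\sigma,t',c)$ are admissible. When it returns, $X$ is unchanged, $\BB(\sigma)$ holds exactly segment $\sigma$ of $\SSS_{\tau-1}$, and the other buffer is empty.
\end{lemma}

\begin{proof}
Since $t'\le\tau-1$, we have $X=c$ on $V_{t'}$. So the call $\DFS(t',1-c)$ is admissible. By (I2), it sets the bits of $V_{t'}$ to $1-c$ and changes no other bit. This makes the call $\DFS(t',c)$ admissible. By (I2) again, that call sets the bits of $V_{t'}$ back to $c$ and changes no other bit. Thus $X$ is unchanged.

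The entry pushed in step $t'$ is still on the stack after step $\tau-1$, so no entry below it has been popped in between. It is also the top entry at both times. Hence $\SSS_{t'}=\SSS_{\tau-1}$. Step $t'$ is an advance, so by (I4) the second call ends with segment $\sigma$ of this stack in $\BB(\sigma)$. The last line of $\RES$ empties the other buffer.
\end{proof}

The vertices of $V_{\tau-1}\setminus V_{t'}$ keep the bit $c$ throughout. To the first recursive call they look undiscovered. This does no harm, because by Observation~\ref{obs:local} that call never examines them.

\section{Analysis}\label{sec:analysis}

\subsection{Correctness of our Algorithm}

\begin{lemma}\label{lem:correct}
Every admissible call $\DFS(t,c)$ is correct.
\end{lemma}

\begin{proof}
We use induction on $t$ and, within a call, induction on $\tau$. The first two lines of Algorithm~\ref{alg:dfs} establish (I1)--(I4) for $\tau=0$. Let $1\le\tau\le t$ and assume that the invariants hold after step $\tau-1$.

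We first check that the call takes the same kind of step as the imaginary DFS. By (I1), the test $p>\deg(u)$ has the same outcome in both. If it fails, let $x=\NN(u)[p]$. By Observation~\ref{obs:local}, $x\in V_\tau\subseteq V_t$. If $x\in V_{\tau-1}$, then $X[x]=c$ by (I2). Otherwise $X[x]$ still has its initial value, which is $1-c$ because the call is admissible. So the call distinguishes a skip from an advance correctly. There are now three cases.

\begin{enumerate}
\item \emph{Skip.} Only $p$ changes, and all invariants are preserved.

\item \emph{Advance.} Setting $X[x]\leftarrow c$ gives (I2) for $\tau$. If the new entry starts segment $\sigma$, then $\BB(\sigma)$ is reset. In this case $\BB(\sigma-1)$ is empty or holds segment $\sigma-1$, by (I4) for $\tau-1$. If the new entry does not start a segment, then the old height is not a multiple of $s$. So $\BB(\sigma)$ holds the existing part of segment $\sigma$, again by (I4). In both cases, the contents of $\BB(\sigma)$ together with the new entry are segment $\sigma$ of $\SSS_\tau$. By Lemma~\ref{lem:trail} the push is legal. It preserves $X$ and establishes (I4). The updates of $u,p,h$ and $\TT$ establish (I1) and (I3).

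\item \emph{Retreat.} The imaginary DFS also retreats, so $h>0$. Let $\sigma=\lceil h/s\rceil$. If $\BB(\sigma)$ is empty, then $h=\sigma s$ by (I4), and by (I3) the top entry was pushed in step $\TT[\sigma]<\tau\le t$. By the induction on $t$, Lemma~\ref{lem:restore} applies, and the restoration does not alter $X$ or the local variables. So in every case, just before the pop, $\BB(\sigma)$ holds segment $\sigma$ of $\SSS_{\tau-1}$, and $\BB(\sigma-1)$ is empty or holds segment $\sigma-1$. By Lemma~\ref{lem:trail} the pop is legal, and it returns the top entry of $\SSS_{\tau-1}$. This gives (I1), and (I2) and (I3) are preserved.

If segment $\sigma$ is still non-empty, then (I4) clearly holds. Otherwise $\BB(\sigma)$ is now empty. If $\sigma=1$, then $h=0$ and both buffers are empty. If $\sigma\ge2$, then the new top segment $\sigma-1$ is full, its buffer is empty or holds it, and the other buffer is empty. So (I4) holds again.\qedhere
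\end{enumerate}
\end{proof}

The outermost call $\DFS(t^*,1)$ is admissible, because all bits of $X$ are initially $0$. By (I1), it reports exactly the events of the lexicographic DFS.

Both the space and the time depend on the size of the recursion, which we bound next. Call $\tau$ a \emph{restoration step} if the outermost call invokes $\RES$ directly in its step $\tau$. Let $\tau_1<\dots<\tau_R$ be the restoration steps.

\begin{lemma}\label{lem:count}
We have $R\le k-1$. Moreover, every admissible call $\DFS(t,c)$ invokes $\RES$ directly in exactly those steps $\tau_j$ with $\tau_j\le t$.
\end{lemma}

\begin{proof}
Every admissible call starts with two empty buffers. By Lemma~\ref{lem:restore}, a restoration of segment $\sigma$ leaves $s$ entries in $\BB(\sigma)$ and none in the other buffer. So the sizes of the two buffers after a step are determined by their sizes before it, the height $h$, and the kind of the step. The last two are those of the imaginary DFS. By induction on $\tau$, the sizes after step $\tau$ are the same in all admissible calls that reach this step. This proves the second statement.

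Now consider the outermost call, and put $\tau_0=1$. We show that for every $1\le j\le R$, at least $s$ of the steps $\tau_{j-1},\dots,\tau_j-1$ are retreats. Let $\sigma$ be the segment restored in step $\tau_j$, and let $t'$ be the step that pushed its top entry. The height before step $\tau_j$ is $\sigma s$. So it suffices to show that the height is at least $(\sigma+1)s$ before one of the steps $\tau_{j-1},\dots,\tau_j-1$.

\begin{enumerate}
\item \emph{$j\ge2$ and $t'<\tau_{j-1}$.} Step $\tau_{j-1}$ pops an entry whose position is a multiple of $s$, while the entry at position $\sigma s$ stays on the stack. So the height before this step is at least $(\sigma+1)s$.

\item \emph{$j=1$ or $t'>\tau_{j-1}$.} After step $t'$, the buffer $\BB(\sigma)$ holds segment $\sigma$. Between steps $t'$ and $\tau_j$ there is no restoration, and no entry of this segment is popped. Yet $\BB(\sigma)$ is empty at the start of step $\tau_j$. So it was reset by an advance that started a segment $\sigma'>\sigma$ of the same parity as $\sigma$. The height before that advance was $(\sigma'-1)s\ge(\sigma+1)s$.
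\end{enumerate}

These cases are exhaustive, since for $j\ge2$ step $\tau_{j-1}$ is a retreat and step $t'$ is an advance. There are $n-1<ks$ retreats in all, so $R<k$.
\end{proof}

\begin{lemma}\label{lem:calls}
The algorithm makes at most $3^{k-1}$ calls of $\DFS$, and at most $k$ of them are active at any time.
\end{lemma}

\begin{proof}
Put $\tau_{R+1}=\infty$. We show by induction on $j=0,\dots,R$ that an admissible call $\DFS(t,c)$ with $t<\tau_{j+1}$ gives rise to at most $3^j$ calls, itself included, nested at most $j+1$ deep. By Lemma~\ref{lem:count}, it restores only in steps $\tau_i$ with $1\le i\le j$. The restoration in step $\tau_i$ makes two admissible calls with a first argument $t'<\tau_i$. By induction, each gives rise to at most $3^{i-1}$ calls, nested at most $i$ deep. The total is at most
\[
1+2\sum_{i=1}^{j}3^{i-1}=3^j .
\]
Now take $j=R\le k-1$.
\end{proof}

\subsection{Space taken by our Algorithm}

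The algorithm uses the following memory.
\begin{enumerate}
\item \emph{The array $X$.} It is shared by all calls and takes $n+O(\log n)$ bits.
\item \emph{The two buffers.} They are also shared by all calls. By Lemma~\ref{lem:buffer} and \eqref{eq:par}, they take $O(n\log(2k)/k+\log^2n)$ bits.
\item \emph{Local variables and trailers.} Each active call holds $O(k)$ words. By Lemma~\ref{lem:calls}, these take $O(k^2\log n)=O(\log^3n)$ bits in total.
\item \emph{The table for the codes.} It takes $O(\sqrt n\log n)$ bits.
\end{enumerate}
Since $k\le\log n$, the terms $\log^3n$ and $\sqrt n\log n$ are $O(n/k)$. The total is therefore $n+O(n\log(2k)/k)$ bits.

\subsection{Running Time}

Computing $m$ and the parameters, building the table and clearing $X$ take $O(n)$ time. The arrays $\TT$ need no initialization, because a cell is always written before it is read.

Apart from buffer operations and recursive calls, a call of $\DFS$ spends constant time on each of its at most $m+n-1$ steps. It makes fewer than $n$ advances and fewer than $n$ retreats. So it performs $O(n)$ pushes, pops and resets, including the resets in its own invocations of $\RES$. By Lemma~\ref{lem:calls}, the whole algorithm performs $O(3^kn)$ buffer operations and spends $O(3^k(m+n))$ time outside them.

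To bound the time of the buffer operations, cut the history of each buffer at its resets. A piece of this history may begin in a recursive call and continue in the caller, but all its pushes and pops are legal by Lemma~\ref{lem:correct}. So Lemma~\ref{lem:buffer} applies to every piece. Summing over the pieces and using \eqref{eq:par}, the buffer operations take
\[
O(3^kn\cdot kd)=O(k\,3^k(m+n))
\]
time. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
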